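# Flips and transition formulas for rational surfaces by way of a projective bundle

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

When $b_2^+=1$, the polynomial invariants of Donaldson [1] depend on a chamber [9]. Let $X$ be a smooth rational surface with canonical class $K$, and suppose that $-K$ is effective. Fix a divisor class $\Delta$ and an integer $c$, put $p=\Delta^2-4c$, and assume that $d=-p-3\ge0$. The *walls* are the hyperplanes $\zeta^\perp$ with $\zeta\equiv\Delta \pmod 2$ and $p\le\zeta^2<0$. Let $L_\pm$ be ample divisors in adjacent chambers $\mathcal C_\pm$, and let $\mathfrak M_\pm$ be the Gieseker moduli spaces of $L_\pm$-semistable rank two sheaves with Chern classes $(\Delta,c)$. By Li [11] and Morgan [14], the Donaldson polynomial, normalized as in [4], is
$$D(\mathcal C_\pm)(\alpha^d)=(-1)^{(\Delta^2+\Delta\cdot K)/2}\int_{\mathfrak M_\pm}\mu(\alpha)^d,\qquad \alpha\in H_2(X;\mathbb Z).$$

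Friedman and Qin [4], and independently Ellingsrud and Göttsche [3], determined how the moduli space and the polynomial change at the wall. Let $\zeta$ run over the finitely many classes which define this wall and satisfy $\zeta\cdot L_+>0$. Set
$$\ell_\zeta=\frac{\zeta^2-p}4,\qquad h(\zeta)=\frac{\zeta\cdot K-\zeta^2}2-1,\qquad a=\frac{\zeta\cdot\alpha}2,$$
and let $T_{\zeta,k}=\operatorname{Hilb}^{\ell_\zeta-k}X\times\operatorname{Hilb}^kX$ for $0\le k\le\ell_\zeta$. We give a short proof of the following result of [4]. Theorems 3.3, 5.1 and 6.1 contain the precise statements.

**Theorem.** *The spaces $\mathfrak M_-$ and $\mathfrak M_+$ are joined by a chain of projective coarse moduli spaces. Consecutive ones differ by a blowup and a blowdown, whose centers are projective bundles over the varieties $T_{\zeta,k}$. The difference $D(\mathcal C_+)-D(\mathcal C_-)$ is an explicit sum of integrals of Segre classes over the $T_{\zeta,k}$. If there is only one $\zeta$, and $\ell_\zeta=1$, its value on $\alpha^d$ is*
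$$(-1)^{(\Delta^2+\Delta\cdot K+\zeta\cdot K-\zeta^2)/2}\left\{d(d-1)\,a^{d-2}\alpha^2+(2K^2+2d+6)\,a^d\right\}.$$

The principal difficulty is the existence of the intermediate spaces, which parametrize sheaves that become semistable after a twist by a $\mathbb Q$-divisor. Friedman and Qin rework Gieseker's geometric invariant theory argument for a product of two Quot schemes and a new group. Ellingsrud and Göttsche rely on the Maruyama–Yokogawa construction of moduli of parabolic sheaves. Matsuki and Wentworth [12] rework Simpson's argument and apply it on a Galois cover. Mochizuki [13] reaches the transition formula, in much greater generality, by constructing master spaces and using virtual localization.

Our point is that no new moduli construction is needed. **Twisted stability on $X$ is ordinary Gieseker stability on a projective bundle over $X$.** The proof consists of one Riemann–Roch computation and Borel's fixed point theorem. The intermediate spaces are therefore open subschemes of ordinary Gieseker–Maruyama spaces, and the flips themselves show that they are complete.

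Section 2 describes the sheaves which change stability. Section 3 constructs the flips, granting the existence of the moduli spaces, which is proved in section 4. Section 5 derives the general transition formula. Section 6 evaluates it for $\ell_\zeta\le2$ by expanding a few rational functions.

The closest precedent for section 4 is [12, §5], where passage to a finite cover makes the twist integral. Yoshioka [16] uses projective bundles for sheaves twisted by a Brauer class, and testing stability on invariant subsheaves is familiar from dimensional reduction [6]. Sections 2, 3 and 5 shorten arguments of [3, 4]. In particular they retain the elementary modification used there and by Thaddeus [15], and a normal space computation in the manner of [2]. The divided difference in section 5 is a form of the residue in [7]. Summing over $k$ before computing, as in section 6, is an idea from [3, 7].

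### Conventions and notations

We work over $\mathbb C$ and identify $\operatorname{Pic}X$, $H^2(X;\mathbb Z)$ and $H_2(X;\mathbb Z)$. Fix an ample divisor $L_0$ on the common face of $\mathcal C_\pm$ which lies on no other wall. The letter $V$ denotes a torsion free rank two sheaf with Chern classes $(\Delta,c)$. For a torsion free rank one sheaf $A$, we write $\ell(A)$ for its colength in its double dual. The bundle of lines in $\mathcal E$ is $\mathbb P(\mathcal E)$, and $s(\mathcal E)=c(\mathcal E)^{-1}$. References to [4] are to the arXiv version.

We use the Gieseker–Maruyama–Simpson theorem in the following form [8, §§4.3, 4.5]. On a polarized projective variety, the functor of semistable sheaves with a given Hilbert polynomial is universally corepresented by a projective scheme. This scheme is a good quotient of an open subset of a Quot scheme, and its points are the S-equivalence classes. Near a stable sheaf $F$ it carries a universal family in the étale topology. Its tangent space there is $\operatorname{Ext}^1(F,F)$, and it is smooth there if $\operatorname{Ext}^2(F,F)=0$. No result of [3], [4] or [12] is used.

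## 2. Preliminaries on sheaves at the wall.

Consider exact sequences
$$0\to A\to V\to B\to0\tag{2.1}$$
with $A$ and $B$ torsion free of rank one. The class $\eta=c_1(A)-c_1(B)$ satisfies
$$\eta\equiv\Delta\pmod2,\qquad \eta^2=p+4\ell(A)+4\ell(B).$$
For $t\in\mathbb Q$ let $\Xi_t=\frac12(K-\Delta)+tL_+$. Define the polynomial $P_t(F)(n)=\chi(F(nL_0+\Xi_t))$ by the Riemann–Roch formula, and put
$$\delta_t(A)=P_t(A)-P_t(B)=n\,\eta\cdot L_0+t\,\eta\cdot L_++\ell(B)-\ell(A).$$
Polynomials are compared at $n\gg0$.

**Definition 2.1.** The sheaf $V$ is *$t$-semistable* if $\delta_t(A)\le0$ for all sequences (2.1), and *$t$-stable* if these inequalities are strict. The *critical value* of $T_{\zeta,k}$ is the number $t$ with $t\,\zeta\cdot L_+=\ell_\zeta-2k$.

This is the twisted stability of [12]. For noncritical $t$ it is the $(L_0,\boldsymbol\zeta,\mathbf k)$-semistability of [4], with $k_\zeta=\lfloor(\ell_\zeta-t\,\zeta\cdot L_+)/2\rfloor$.

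**Lemma 2.2.** *The sign of $\delta_t(A)$ can change only at a critical value, and only if $\eta=\pm\zeta$ for some $\zeta$. For $\pm t\gg0$, $t$-semistability is Gieseker $L_\pm$-semistability. If $t$ is not critical and $\delta_t(A)=0$, then $\eta=0$ and $\ell(A)=\ell(B)=-p/8$.*

*Proof.* Suppose that $\eta\ne0$ is orthogonal to a point of one of the segments $[L_0,L_\pm]$. By the Hodge index theorem $\eta$ defines a wall, so the point is $L_0$ and $\eta=\pm\zeta$. There are thus three cases.

If $\eta=0$, then $\delta_t(A)=\ell(B)-\ell(A)$, which is also the quantity tested by Gieseker stability. If $\eta\cdot L_0\ne0$, then $\delta_t(A)$, $\eta\cdot L_-$ and $\eta\cdot L_+$ have the same sign. If $\eta=\pm\zeta$, then $\ell(A)+\ell(B)=\ell_\zeta$, so $\delta_t(A)$ vanishes at exactly one $t$, which is critical. It has the sign of $\eta\cdot L_-$ before that value and the sign of $\eta\cdot L_+$ after it. ∎

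We regard a point $(Z,Z')$ of $T_{\zeta,k}$ as the pair
$$A=I_Z\big(\tfrac12(\Delta+\zeta)\big),\qquad B=I_{Z'}\big(\tfrac12(\Delta-\zeta)\big).$$
Neither of $\pm\zeta$ is effective, so $\operatorname{Hom}(A,B)=\operatorname{Hom}(B,A)=0$. Since $K\cdot L_0<0$, we also have
$$\operatorname{Ext}^2(F,F')=\operatorname{Hom}(F',F(K))^\vee=0\tag{2.2}$$
whenever $F$ and $F'$ are $L_0$-slope semistable of the same slope. This applies to $A$, to $B$, and to every $t$-semistable $V$.

Consequently $\operatorname{Ext}^1(B,A)$ and $\operatorname{Ext}^1(A,B)$ are the fibers of vector bundles $\mathcal E_-$ and $\mathcal E_+$ on $T_{\zeta,k}$. By Riemann–Roch their ranks satisfy
$$r_-=\ell_\zeta+h(\zeta),\qquad r_+=\ell_\zeta+h(-\zeta),\qquad r_-+r_++2\ell_\zeta=d+1.\tag{2.3}$$
Here $h(\pm\zeta)=h^1(\mathcal O_X(\pm\zeta))\ge0$.

Fix a critical value $t$, and $\varepsilon>0$ such that $[t-\varepsilon,t+\varepsilon]$ contains no other. Let $T$ be the disjoint union of the $T_{\zeta,k}$ with critical value $t$.

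**Lemma 2.3.** *The sheaves which are $(t-\varepsilon)$-semistable but not $(t+\varepsilon)$-semistable are the nonsplit extensions (2.1) with $(A,B)\in T$. Such a sheaf is $(t-\varepsilon)$-stable and determines its subsheaf $A$. The same holds after exchanging $A$ with $B$ and $\varepsilon$ with $-\varepsilon$.*

*Proof.* The polynomial $\delta(A)$ becomes positive on crossing $t$ exactly when $(A,B)\in T$. If such an extension splits, then $B$ destabilizes it at $t-\varepsilon$. If it does not split, every other saturated rank one subsheaf $A'$ maps isomorphically onto a proper subsheaf of $B$. Hence
$$\delta_t(A')=2P_t(A')-P_t(V)<2P_t(B)-P_t(V)=0.$$
This shows both that $A$ is unique and that $\delta_{t-\varepsilon}(A')<0$. The other half is symmetric. ∎

## 3. The flips.

The following theorem will be proved in section 4.

**Theorem 3.1.** *For each $t\in\mathbb Q$, the functor of $t$-semistable sheaves is isomorphic to the part of a Gieseker–Maruyama functor lying over an open subscheme $\mathfrak M_t$ of its moduli space. The isomorphism preserves stability and S-equivalence.*

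Thus $\mathfrak M_t$ is a quasi-projective coarse moduli space. By (2.2), its stable locus is smooth of dimension $1-\chi(V,V)=d$. By Lemma 2.2, $\mathfrak M_t=\mathfrak M_\pm$ for $\pm t\gg0$.

With $t$, $\varepsilon$ and $T$ as in Lemma 2.3, put $M'=\mathfrak M_{t-\varepsilon}$ and $M''=\mathfrak M_{t+\varepsilon}$, and let $E_\pm=\mathbb P(\mathcal E_\pm)$ over $T$. Write $\mathcal A$ and $\mathcal B$ for the universal sheaves on $X\times T$ and for their pullbacks. The universal extension
$$0\to\mathcal A\otimes\mathcal O_{E_-}(1)\to\mathcal V\to\mathcal B\to0\tag{3.1}$$
defines a morphism $E_-\to M'$. Likewise there is a morphism $E_+\to M''$. By Lemma 2.3 both are injective, and the complements of their images are the same scheme $U$.

**Lemma 3.2.** *The map $E_-\to M'$ is a closed embedding with normal bundle $\mathcal E_+\otimes\mathcal O_{E_-}(-1)$. At a point $V$, the projection onto the normal space is the natural map $\rho:\operatorname{Ext}^1(V,V)\to\operatorname{Ext}^1(A,B)$. The symmetric statement holds for $E_+\to M''$.*

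*Proof.* A tangent vector to $E_-$ is a first order deformation of (2.1). If it leaves $V$ constant, it is a deformation of the subsheaf $A\subset V$, and so is trivial because $\operatorname{Hom}(A,B)=0$. Since $E_-$ is projective, the map is a closed embedding.

The class $\rho(\xi)$ is the obstruction to extending $A$ along $\xi$, so $\rho$ kills the tangent space of $E_-$. It is onto because $\operatorname{Ext}^2(V,A)=\operatorname{Ext}^2(B,B)=0$. Its kernel therefore has dimension $d-r_+$, which equals $\dim E_-$ by (2.3). So the kernel is the tangent space, and the relative version of $\rho$ for (3.1) identifies the normal bundle. ∎

**Theorem 3.3.** *The blowup $f':\widetilde M\to M'$ along $E_-$ is also the blowup $f'':\widetilde M\to M''$ along $E_+$. The exceptional divisor is $D=E_-\times_TE_+$, with normal bundle $\mathcal O(-1,-1)$, and $f'$, $f''$ restrict to its two projections. The map $f''$ is induced by an elementary modification along $D$. For every noncritical $t$, the scheme $\mathfrak M_t$ is projective.*

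The statement includes the case where one of $r_\pm$ is zero on some $T_{\zeta,k}$. Then $\ell_\zeta=0$, one center is empty, and the other is a connected component $\mathbb P^d$, which blowing up deletes.

*Proof.* Lemma 3.2 gives the description of $D$ and of its normal bundle. Let $j:D\to\widetilde M$ be the inclusion. Étale locally near $D$, let $\mathcal V'$ be the pullback of a universal sheaf from $M'$, and use (3.1) to define
$$0\to\mathcal V''\to\mathcal V'\to j_*\mathcal B\to0.\tag{3.2}$$
The sheaf $\mathcal V''$ is flat over $\widetilde M$, because $j_*\mathcal B$ has Tor-dimension one over $\widetilde M$.

To find its fiber at a point of $D$, restrict (3.2) to an arc transverse to $D$, with parameter $\tau$. Then $\mathcal V'/\tau^2\mathcal V'$ is an extension $\xi$ of $V$ by $V$, and our point is $(V,[\rho(\xi)])\in E_-\times_TE_+$. The subsheaf $\mathcal V''/\tau^2\mathcal V'$ is the pullback of $\xi$ along $A\to V$. Its quotient $\mathcal V''/\tau\mathcal V''$ is the further pushout along $V\to B$. So the fiber of $\mathcal V''$ is the extension $\rho(\xi)$ of $A$ by $B$.

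By Lemma 2.3, the families $\mathcal V''$ define local maps to $M''$. They extend the identity of $U$, and so glue to a morphism $f''$ which restricts on $D$ to the projection to $E_+$.

The map $(f',f''):\widetilde M\to M'\times M''$ is proper and injective. It is also unramified: the kernel of $df'$ is tangent to the fibers of $D\to E_-$, and $f''$ embeds these fibers. Hence it identifies $\widetilde M$ with the scheme-theoretic closure of the diagonal of $U$. By symmetry, this closure is also the blowup of $M''$ along $E_+$.

Finally, if $M'$ is projective, then the quasi-projective scheme $M''=f''(\widetilde M)\cup E_+$ is complete, hence projective. Induction, starting from $\mathfrak M_-$, finishes the proof. ∎

## 4. Twisted stability and projective bundles.

Write $\Xi_t=C/m$, with $C$ an integral divisor and $m\ge2$. Set
$$G=\mathcal O_X(C)\oplus\mathcal O_X^{\,m-1},\qquad \pi:Y=\operatorname{Proj}\operatorname{Sym}G\to X.$$
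Choose $N>0$ so large that $H=\mathcal O_Y(m)\otimes\pi^*\mathcal O_X(NL_0-C)$ is ample. For a sheaf $F$ on $X$, put
$$\Phi F=\pi^*F\otimes\mathcal O_Y(1).$$
The functor $\Phi$ is exact, and $\Phi F$ is torsion free if and only if $F$ is.

**Proposition 4.1.** *The sheaf $V$ is $t$-(semi)stable if and only if $\Phi V$ is Gieseker $H$-(semi)stable.*

*Proof.* For $n\ge0$, the complex $R\pi_*(\mathcal O_Y(1)\otimes H^n)$ is the vector bundle
$$G_n=\operatorname{Sym}^{nm+1}G\otimes\mathcal O_X(nNL_0-nC),$$
and
$$\frac{c_1(G_n)}{\operatorname{rank}G_n}=\frac{nm+1}m\,C+nNL_0-nC=nNL_0+\Xi_t.$$
For a sequence (2.1), the class $[A]-[B]$ has rank zero, so $\operatorname{ch}_2(G_n)$ does not enter into $\chi(A\otimes G_n)-\chi(B\otimes G_n)$. Riemann–Roch therefore gives
$$\chi(\Phi A\otimes H^n)-\chi(\Phi B\otimes H^n)=\operatorname{rank}G_n\cdot\delta_t(A)(nN).$$
It remains to show that every rank one subsheaf $W\subset\Phi V$ has Hilbert polynomial at most that of some $\Phi A$.

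The torus $\mathbb T=(\mathbb C^*)^m$ scales the summands of $G$. It acts on $Y$ over $X$ with a dense orbit in each fiber, and it acts compatibly on $H$ and $\Phi V$. By Borel's theorem, it has a fixed point in the projective Quot scheme containing $\Phi V/W$. We may thus assume that $W$ is invariant, without changing its Hilbert polynomial.

At the generic point, $W(-1)$ is then an invariant line in $V\otimes\mathbb C(Y)$. Since $\mathbb C(Y)^{\mathbb T}=\mathbb C(X)$, this line comes from a saturated rank one subsheaf $A\subset V$. As $\Phi(V/A)$ is torsion free, $W\subset\Phi A$. ∎

*Proof of Theorem 3.1.* Since $R\pi_*\mathcal O_Y=\mathcal O_X$, the functor $\Phi$ is fully faithful on families over any base.

Its image is open. Indeed, let $\mathcal W$ be a flat family on $Y\times S$ with $\mathcal W_s\cong\Phi V$. By base change, $R\pi_*(\mathcal W(-1))$ has derived fiber $V$ at $s$, so near $s$ it is a flat family of sheaves $\mathcal V$. The natural map $\Phi\mathcal V\to\mathcal W$ is an isomorphism over $s$, and hence over a neighborhood of $s$.

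The image is also a union of S-equivalence classes. By the proof of Proposition 4.1, the graded sheaf of a semistable $\Phi V$ is either $\Phi V$ itself or $\Phi(A\oplus B)$ with $\delta_t(A)=0$. Every semistable sheaf degenerates to its graded sheaf in a family which is otherwise constant. So openness applies to the whole S-equivalence class.

Let $\mathfrak N$ be the moduli space of $H$-semistable sheaves on $Y$ with the Hilbert polynomial of $\Phi V$. We have shown that the sheaves $\Phi V$, with $V$ $t$-semistable, form a saturated open subset for the good quotient defining $\mathfrak N$. They are therefore exactly the sheaves lying over an open subscheme $\mathfrak M_t\subset\mathfrak N$. ∎

**Remark 4.2.** This section applies to any smooth projective surface, and there too $\mathfrak M_t$ is projective, although we do not need this. Extend a $t$-semistable sheaf over the generic point of a discrete valuation ring to a flat family $\mathcal V$ with torsion free special fiber. Langton's procedure [8, proof of Theorem 2.B.1] makes $\Phi\mathcal V$ semistable by finitely many modifications along maximal destabilizing subsheaves. These are invariant and saturated, hence of the form $\Phi A$, so the procedure stays in the image of $\Phi$.

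## 5. The general transition formula.

We first recall the classes to be integrated. Let $t$ be noncritical. On the stable locus of $\mathfrak M_t$ they are
$$\mu(\alpha)=\kappa/\alpha,\qquad\nu=\kappa/x,\qquad\text{where }\ \kappa=c_2(\mathcal V)-\tfrac14c_1(\mathcal V)^2$$
and $x$ is the class of a point. If there is no universal sheaf $\mathcal V$, we compute on the Severi–Brauer scheme with fibers $\mathbb PH^0(V(nL_0))$, $n\gg0$. A universal sheaf exists there, and pullback is injective on rational Chow groups.

The class $\mu(\alpha)$ extends to all of $\mathfrak M_t$ in the usual way. Choose $y\in K(X)$ of rank zero with $c_1(y)=2\alpha$ and $\chi(y)=-\alpha\cdot\Delta$. Then $\chi(V\otimes y)=0$, while $\chi(B\otimes y)=-\eta\cdot\alpha$ in (2.1). By Lemma 2.2, the automorphisms of a polystable sheaf act trivially on $\det R\Gamma(V\otimes y)$. These lines therefore descend to a line bundle $\lambda$ on $\mathfrak M_t$ [8, Theorem 4.2.15]. By Grothendieck–Riemann–Roch, $\mu(\alpha)=-\frac12c_1(\lambda)$.

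By Lemma 2.2 again, strictly semistable points occur only if $\Delta$ is even and $8\mid p$, and they form a set of dimension $-p/2<d$. This dimension is less than $d-2$ unless $p=-8$. With that exception, $\nu$ extends uniquely as a cycle class of dimension $d-2$. In the exceptional case the definition of $\nu$ in [4] appeals to an unpublished blowup formula, and we make no assertion about $\nu$. The formula for $\mu(\alpha)^d$ has no exception.

On $T_{\zeta,k}$ put $s_i=s_i(\mathcal E_-\oplus\mathcal E_+^\vee)$. Let $z_\alpha$ and $z_x$ be the slant products with $\alpha$ and $x$ of the sum of the two universal subschemes $[\mathcal Z]+[\mathcal Z']$.

**Theorem 5.1.** *The difference $\int_{\mathfrak M_+}\mu(\alpha)^d-\int_{\mathfrak M_-}\mu(\alpha)^d$ equals*
$$\sum_{\zeta,k,i}(-1)^{h(\zeta)+\ell_\zeta+i}\binom di a^{d-i}\int_{T_{\zeta,k}}z_\alpha^i\,s_{2\ell_\zeta-i}.$$
*If $d\ge2$, and we are not in the case where $\Delta$ is even and $p=-8$, the corresponding difference for $\mu(\alpha)^{d-2}\nu$ equals*
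$$\sum_{\zeta,k,i}(-1)^{h(\zeta)+\ell_\zeta+i}\binom{d-2}i a^{d-2-i}\int_{T_{\zeta,k}}z_\alpha^i\left(z_x\,s_{2\ell_\zeta-2-i}-\tfrac14s_{2\ell_\zeta-i}\right).$$

*Proof.* Each $T_{\zeta,k}$ occurs at exactly one critical value, so it suffices to treat one flip. Let $u$ and $v$ be the hyperplane classes of $E_-$ and $E_+$, so that $D|_D=-(u+v)$. By (3.1), the restriction of $\kappa$ to $X\times E_-$ is $[\mathcal Z]+[\mathcal Z']-\frac14(\zeta+u)^2$. On $X\times E_+$ we replace $u$ by $-v$.

For a monomial $\gamma$ in $\mu(\alpha)$ and $\nu$, let $\gamma(\theta)$ be the polynomial obtained by substituting
$$\mu(\alpha)\mapsto z_\alpha-a\theta,\qquad\nu\mapsto z_x-\tfrac14\theta^2.$$
The pullbacks $\gamma'$ and $\gamma''$ of $\gamma$ from $M'$ and $M''$ restrict on $D$ to $\gamma(u)$ and $\gamma(-v)$. We claim that, for $\gamma$ of degree at most one in $\nu$,
$$\gamma''-\gamma'=j_*\,\frac{\gamma(u)-\gamma(-v)}{u+v}.\tag{5.1}$$

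For $\gamma=\mu(\alpha)$, take determinants in (3.2). Since $\chi(B\otimes y)=-2a$, the identification of $\lambda''$ with $\lambda'$ over $U$ extends to $\lambda''=\lambda'(2aD)$. Thus $\gamma''-\gamma'=-aD$, as required.

For $\gamma=\nu$, use $\kappa=\frac14c_1^2-\operatorname{ch}_2$ and $\operatorname{ch}(j_*\mathcal B)=D+j_*(c_1(\mathcal B)-\frac12D)+\cdots$. As $c_1(\mathcal V')|_D=2c_1(\mathcal B)+\zeta+u$, the sequence (3.2) gives
$$\kappa''-\kappa'=j_*\left(-\tfrac12(\zeta+u)-\tfrac14D\right).$$
Hence $\nu''-\nu'=\frac14j_*(v-u)$, as required.

The claim passes to products by the projection formula and the identity $\gamma_1''\gamma_2''-\gamma_1'\gamma_2'=\gamma_1''(\gamma_2''-\gamma_2')+(\gamma_1''-\gamma_1')\gamma_2'$.

Now push forward from $D$ to $T$. The monomial $u^b(-v)^{b'}$ maps to
$$(-1)^{r_+-1}\,s_{b-r_-+1}(\mathcal E_-)\,s_{b'-r_++1}(\mathcal E_+^\vee).$$
The divided difference of $\theta^n$ is the sum of these monomials over $b+b'=n-1$. By (2.3), $\int_{M''}\gamma-\int_{M'}\gamma$ is therefore obtained from $\gamma(\theta)$ by the substitution
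$$(-\theta)^{d-i}\longmapsto(-1)^{r_-+i}\,s_{2\ell_\zeta-i},\tag{5.2}$$
followed by integration over $T$.

The same rule accounts for an added or deleted component $\mathbb P^d$. If it is added, then $r_-=0$ and $(-\theta)^d$ contributes $\int v^d=1$. If it is deleted, then $r_-=d+1$ and the contribution is $-\int(-u)^d=(-1)^{d+1}$.

Applying (5.2) to $(z_\alpha-a\theta)^d$ and to $(z_\alpha-a\theta)^{d-2}(z_x-\frac14\theta^2)$ gives the two formulas. ∎

## 6. Explicit formulas for $\ell_\zeta\le2$.

**Theorem 6.1.** *The contribution of $\zeta$ to the first formula of Theorem 5.1 is $(-1)^{h(\zeta)+\ell_\zeta}$ times*

(i) *$a^d$, if $\ell_\zeta=0$;*

(ii) *$d(d-1)a^{d-2}\alpha^2+(2K^2+2d+6)a^d$, if $\ell_\zeta=1$;*

(iii) *$12\binom d4a^{d-4}(\alpha^2)^2+\binom d2(4K^2+4d+8)a^{d-2}\alpha^2+g_0a^d$, if $\ell_\zeta=2$, where*
$$g_0=2(d+K^2)^2+13d+10K^2+21.$$

*Proof.* We must evaluate $\sum_i(-1)^i\binom di a^{d-i}S_i$, where $S_i=\sum_k\int z_\alpha^is_{2\ell_\zeta-i}$. Case (i) is immediate.

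For a divisor $L$, let $L^{[Z]}$ be the bundle with fibers $H^0(\mathcal O_Z(L))$. Substitute $I_Z=\mathcal O-\mathcal O_Z$ and $I_{Z'}=\mathcal O-\mathcal O_{Z'}$ in $K$-theory, and use Serre duality. Modulo trivial bundles,
$$-R\operatorname{Hom}(I_{Z'},I_Z(L))=L^{[Z]}+\big((K-L)^{[Z']}\big)^\vee-R\operatorname{Hom}(\mathcal O_{Z'},\mathcal O_Z(L)).\tag{6.1}$$
The left side is $\mathcal E_-$ for $L=\zeta$, and $\mathcal E_+^\vee$ for $L=\zeta+K$. Put
$$w=1+\zeta,\qquad\varphi_\pm(w)=\frac1{w(w\pm K)}=w^{-2}\mp Kw^{-3}+K^2w^{-4}.$$

(ii) Both varieties $T_{\zeta,k}$ are copies of $X$. By (6.1), $\mathcal E_-\oplus\mathcal E_+^\vee$ is equivalent to $\mathcal O(\zeta)\oplus\mathcal O(\zeta+K)$ for $k=0$, and to $\mathcal O(\zeta-K)\oplus\mathcal O(\zeta)$ for $k=1$. The total Segre classes add up to
$$\sigma=\varphi_++\varphi_-=\frac2{w^2-K^2}=2-4\zeta+(6\zeta^2+2K^2).$$
Thus $S_2=2\alpha^2$, $S_1=-8a$ and $S_0=6\zeta^2+2K^2$. Substituting $\zeta^2=1-d$ proves (ii), and completes the proof of the theorem in the introduction.

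(iii) We transfer all three integrals to $X\times X$, where $z_\alpha=\alpha_1+\alpha_2$. Subscripts indicate the factor, $\iota$ is the diagonal embedding, and $c_2=c_2(X)$ has degree $12-K^2$.

For $k=0,2$, use the double cover of $\operatorname{Hilb}^2X$ by the blowup of $X\times X$ along the diagonal. Let $e$ be the exceptional divisor. The bundle $L^{[Z]}$ pulls back to an extension of $\mathcal O(L_1)$ by $\mathcal O(L_2-e)$. So the two contributions are $\frac12\varphi_\pm(w_1)\varphi_\pm(w_2\mp e)$. The class $e$ pushes forward to zero, and $(-e)^n$ pushes forward to $-\iota_*s_{n-2}(T_X)$ for $n\ge2$. Since $s(T_X)=1+K+(K^2-c_2)$, Taylor's formula gives the pushforwards $\frac12(\varphi_\pm\times\varphi_\pm-\iota_*\psi_\pm)$, where
$$\psi_\pm=\varphi_\pm\left(\frac{\varphi_\pm''}2\pm K\frac{\varphi_\pm'''}6+(K^2-c_2)\frac{\varphi_\pm''''}{24}\right)=3w^{-6}\mp13Kw^{-7}+38K^2-5c_2.$$

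For $k=1$ the two universal subschemes meet transversally, so the last $R\operatorname{Hom}$ in (6.1) has class $\iota_*\mathcal O(L-K)$. Put $Q_\pm=w^2\pm wK+c_2$. Riemann–Roch without denominators [5, §15.3] gives $c(\iota_*\mathcal O(L))=1-\iota_*\big(c(T_X^\vee(L))^{-1}\big)$. Using $\iota^*\iota_*1=c_2$, the total Segre class is therefore
$$(\varphi_+\times\varphi_-)(1-\iota_*Q_+^{-1})(1-\iota_*Q_-^{-1})=\varphi_+\times\varphi_--\iota_*\psi_0,$$
where
$$\psi_0=\frac{2w^2+c_2}{w^2(w^2-K^2)Q_+Q_-}=2w^{-6}+4K^2-3c_2.$$

Adding the three contributions and using the symmetry of $\alpha_1+\alpha_2$, we obtain
$$S_i=\frac12\int_{X\times X}(\alpha_1+\alpha_2)^i(\sigma\times\sigma)-\int_X(2\alpha)^i\,(5w^{-6}+42K^2-8c_2).$$
With $w^{-6}=1-6\zeta+21\zeta^2$, this reads
$$S_4=12(\alpha^2)^2,\qquad S_3=-48a\alpha^2,\qquad S_2=64a^2+(12\zeta^2+4K^2-20)\alpha^2,$$
$$S_1=-(48\zeta^2+16K^2-120)a,\qquad S_0=2(3\zeta^2+K^2)^2-105\zeta^2-50K^2+96.$$
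Substituting $\zeta^2=5-d$ proves (iii). ∎

**Remark 6.2.** The value of $g_0$ agrees with the one found by Leness [10, Proposition 3.0]. It differs from the one in Theorem 6.20 of the arXiv version of [4], because Lemma 6.19 there has $14$ in place of $12$ as the coefficient of $\zeta^2K^2$ in $S_0$.
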